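\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\CDS}{\textsc{Capacitated Dominating Set}}
\newcommand{\LIS}{\textsc{Largest Irredundant Set}}
\newcommand{\SIS}{\textsc{Smallest Inclusion-Maximal Irredundant Set}}

\begin{document}

\title{Short proofs below $O^*(2^n)$ for domination-type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cygan, Pilipczuk and Wojtaszczyk showed that three relatives of \textsc{Dominating Set} can be solved faster than $O^*(2^n)$. We give a short proof of their result, with two of the three bounds improved. It consists of:
\begin{itemize}
\item a condensed form of their $O(1.89^n)$ algorithm and approximation scheme for \CDS{},
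\item three branching rules that solve \LIS{} in $O(1.953^n)$ time,
\item two branching rules that list all inclusion-maximal irredundant sets, and so find a smallest one, in $O(1.991^n)$ time.
\end{itemize}
Each branching rule is analysed by a one-line inequality. The algorithms are deterministic and use polynomial space.
\end{abstract}

\section{Introduction}

\heading{Notation and definitions.}
Throughout, $G=(V,E)$ is a graph on $n$ vertices, $N[v]$ is the closed neighbourhood of $v$, and $O^*$ hides polynomial factors.

In \CDS{} we are given capacities $c:V\to\mathbb{N}$. We seek a smallest $S\subseteq V$ such that every vertex outside $S$ can be assigned to a neighbour in $S$, with at most $c(v)$ vertices assigned to each $v\in S$.

A set $S\subseteq V$ is \emph{irredundant} if every $v\in S$ has a \emph{private neighbour}, that is, a vertex $u$ with $N[u]\cap S=\{v\}$. Subsets of irredundant sets are irredundant, so both irredundance and maximality (always meant under inclusion) can be tested in polynomial time. \LIS{} and \SIS{} ask for the largest size $IR(G)$ and the smallest size $ir(G)$ of a maximal irredundant set.

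For $0<\kappa\le 1/2$ put $h(\kappa)=\kappa^{-\kappa}(1-\kappa)^{-(1-\kappa)}$. At most $h(\kappa)^n$ subsets of $V$ have size at most $\kappa n$. Indeed, if vertices are picked independently with probability $\kappa$, each such subset has probability at least $h(\kappa)^{-n}$.

\heading{Our results.}
We prove the following.

\begin{theorem}\label{thm:main}
There are deterministic polynomial-space algorithms that
\begin{enumerate}
\item[(a)] solve \CDS{} in $O(1.89^n)$ time;
\item[(b)] for fixed $\gamma\in(0,\frac13)$, approximate it in $O^*(h(\gamma)^n)$ time, with ratio $\frac1{4\gamma}+\gamma$ if $\gamma\le\frac14$ and $2-3\gamma$ if $\gamma\ge\frac14$;
\item[(c)] solve \LIS{} in $O(1.953^n)$ time;
\item[(d)] solve \SIS{} in $O(1.991^n)$ time.
\end{enumerate}
\end{theorem}

This is the result of Cygan, Pilipczuk and Wojtaszczyk \cite{cpw}, whose bases in (c) and (d) are $1.9657$ and $1.999956$. The only outside fact needed is that a maximum matching can be found in polynomial time \cite{edmonds}.

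The simplification lies in (c) and (d), which occupy most of \cite{cpw}. Sections~\ref{sec:big} and~\ref{sec:small} derive both from one kind of search tree on a bipartite graph, in which we pay only for vertices that the solution does not use. For (d) the two sides of the graph are given different prices, and then two rules are enough.

For (a) and (b) the argument of \cite{cpw} is already short. Sections~\ref{ssec:exact} and~\ref{ssec:apx} condense it and contain no new idea. Section~\ref{ssec:flow}, which may be skipped, gives a different proof of (a) that avoids matchings in non-bipartite graphs.

\heading{Motivation and previous work.}
The algorithm for $IR(G)$ in \cite{cpw} has eight rules. Two of them are verified by running through all values of three and of six local parameters. The bound for $ir(G)$ comes from a separate structural lemma on graphs without small dominating sets.

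Independently, Brankovic et al.\ \cite{brankovic} used Measure \& Conquer to handle solutions of size $k$ in time $O^*(3.841^{n-k})$ for both problems and $O^*(3.069^{n-k})$ for $IR(G)$, again through many cases. The joint journal paper \cite{joint} reaches $O^*(1.99914^n)$ for $ir(G)$ and $O^*(1.9369^n)$ for $IR(G)$. Still faster algorithms for $IR(G)$ follow from detailed case analyses for induced matchings \cite{xiaotan,liuxiao}. Liedloff, Todinca and Villanger \cite{ltv} solve \CDS{} in $O^*(1.8463^n)$ time by adding dynamic programming over subsets. Maximal irredundant sets have been counted in special classes, such as claw-free graphs \cite{gks}; we know of no earlier explicit bound of the form $O((2-\varepsilon)^n)$ on their number in all graphs.

Several of our ingredients come from these papers. The reduction to induced matchings and the exchange arguments of Section~\ref{sec:big} are from \cite{cpw}. Measuring progress by $n-k$, with brute force for small $k$, is the plan of \cite{brankovic}. Rules A and B below are standard for induced matchings; see \cite{liuxiao}. Our contribution is the choice of rules and weights that removes the case analysis.

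\heading{Weighted search trees.}
We bound running times with a standard form of Kraft's inequality. Consider a rooted tree of polynomial depth in which nodes have polynomial size and the children of a node can be listed in polynomial time. Give every branch a positive weight. The \emph{weight of a node} is the product of the weights on the path to it from the root.

\begin{lemma}\label{lem:tree}
Suppose that the branches leaving each node have total weight at most $1$. Then for $0<w\le1$ all nodes of weight at least $w$ can be visited in $O^*(1/w)$ time and polynomial space.
\end{lemma}

\begin{proof}
By induction, the nodes at any one depth have total weight at most $1$, so at most $1/w$ of them have weight at least $w$. Weights never increase along a path. Hence depth-first search may turn back whenever the weight falls below $w$.
\end{proof}

\section{\CDS}

\subsection{From star forests to matchings}\label{ssec:exact}

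A solution together with its assignment is a \emph{star forest}: a partition of $V$ into rooted stars of $G$, possibly single vertices, in which a root $v$ has at most $c(v)$ leaves. We minimise the number of stars, which is $n$ minus the number of edges. A star is \emph{big} if it has at least three vertices.

We may assume $1\le c(v)\le n$ for all $v$. For the lower bound, delete the edges joining two vertices of capacity $0$ and then raise these capacities to $1$. The optimum is unchanged, because a one-edge star can be rooted at either end.

\begin{lemma}\label{lem:match}
Given $U\subseteq V$, we can find in polynomial time a star forest with at least as many edges as any star forest whose set of big-star roots is $U$.
\end{lemma}

\begin{proof}
Delete the edges inside $U$, replace each $u\in U$ by $c(u)$ copies with the same neighbours, and compute a maximum matching. Merging the copies turns it into a star forest with equally many edges, made of stars rooted in $U$ and of single edges and vertices outside $U$. Conversely, a star forest whose set of big-star roots is $U$ becomes a matching when the edges at each $u\in U$ are given distinct copies of $u$.
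\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
An optimal forest has at most $n/3$ big stars. Apply Lemma~\ref{lem:match} to every $U$ with $|U|\le n/3$ and keep the best result. There are at most $h(1/3)^n$ such sets, and $h(1/3)=(27/4)^{1/3}<1.89$.
\end{proof}

\subsection{Approximating \CDS}\label{ssec:apx}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Try only the $O^*(h(\gamma)^n)$ sets $U$ with $|U|\le\lceil\gamma n\rceil$. Let an optimal forest have $m$ stars, $t$ of them big. If $t\le\lceil\gamma n\rceil$, we find an optimum. Otherwise $x=n/t$ satisfies $3\le x<1/\gamma$. Keep the $\lceil\gamma n\rceil$ largest big stars and cut every other big star down to one edge. By Lemma~\ref{lem:match}, our output is at least as good as this forest.

Cutting a star on $s$ vertices creates $s-2$ new stars. Over all big stars, the numbers $s-2$ sum to at most $n-2t=(x-2)t$. We cut the smallest ones, and at most a fraction $1-\gamma x$ of them. As $t\le m$, the ratio is at most $1+(1-\gamma x)(x-2)$. On $x\ge3$ this is largest at $x=1+\frac1{2\gamma}$ if $\gamma\le\frac14$, and at $x=3$ otherwise. These values give the stated ratios.
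\end{proof}

\subsection{Doing without general matchings}\label{ssec:flow}

Here is a second proof of (a), not used later, in which bipartite flow replaces Edmonds' algorithm. It pays for the lighter tool with a very large constant factor.

Fix an optimal forest. Call $P\subseteq V$ \emph{good} if it contains the root and no leaf of every big star, and exactly one end of every one-edge star. Given $P$, a maximum flow assigns as many vertices of $V\setminus P$ as possible to neighbours in $P$ within the capacities. If $P$ is good, this yields an optimal forest.

Put each vertex in $P$ independently with probability $1/3$, and let $\rho=(4/27)^{1/3}$. A big star on $s$ vertices meets its condition with probability $\frac13(\frac23)^{s-1}\ge\rho^s$, and a one-edge star with probability $\frac49>\frac13>\rho^2$. So $P$ is good with probability at least $\rho^n$, which already gives a randomised algorithm.

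We derandomise block by block, in the spirit of \cite{dantsin}. Let $b$ be a large constant. After adding isolated vertices, split $V$ into blocks of size $b$, each identified with $\{1,\dots,b\}$. A \emph{test} on subsets of a block makes at most one demand on each element: that it be in, that it be out, or that it be on the opposite side from some named element. There are at most $(b+3)^b$ tests. For a satisfiable test $T$, let $\mu(T)\ge3^{-b}$ be the probability that a random subset, drawn as above, passes it.

Draw $L=b^23^b$ such subsets $Q_1,\dots,Q_L$ independently. The probability that no $Q_i$ with $i\le b^2/\mu(T)$ passes $T$ is at most $e^{1-b^2}$. For large $b$, the union bound gives a list for which this happens for no satisfiable $T$. Fix such a list; it does not depend on the input.

Now search the tree that chooses $P$ one block at a time, where choosing $Q_i$ has weight $1/(b^2i)$. These weights sum to at most $(1+\ln L)/b^2\le1$. To reach a good $P$, we must pass in block $j$ a test $T_j$ determined by the earlier choices. If a one-edge star meets two blocks, its earlier end is free and its later end is then prescribed, so it contributes a factor of at least $\frac13$ to $\prod_j\mu(T_j)$. The other stars contribute as before, whence $\prod_j\mu(T_j)\ge\rho^n$. Each $T_j$ is passed by a branch of weight at least $\mu(T_j)/b^4$, so some good leaf has weight at least $(b^{-4/b}\rho)^n$. We visit all leaves of at least this weight by Lemma~\ref{lem:tree} and compute a flow at each. As $1/\rho<1.89$, this takes $O(1.89^n)$ time for large $b$.

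\section{\LIS}\label{sec:big}

\subsection{Reduction to induced matchings}

Let $H$ be the bipartite graph with sides $X=V$ and $Y=\{u':u\in V\}$, in which $v$ is adjacent to $u'$ when $u\in N[v]$. A matching is \emph{induced} if no other edge joins two vertices that it covers. Pairing each vertex of an irredundant set with a private neighbour gives an induced matching of $H$. Conversely, the $X$-ends of an induced matching form an irredundant set. Thus $IR(G)$ is the largest size of an induced matching of $H$.

Both of our algorithms search a tree whose nodes are pairs $(F,M)$. Here $F$ is the induced subgraph of $H$ still to be processed and $M$ is the matching built so far. The root is $(H,\emptyset)$, and a node is a leaf when $F$ has no edges. Degrees and neighbours refer to $F$.

To \emph{drop} a vertex is to delete it from $F$. To \emph{take} an edge of $F$ is to add it to $M$ and delete its ends and all their neighbours from $F$. This keeps $M$ an induced matching of $H$. Both algorithms use the following rules.
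\begin{description}
\item[Rule A,] at a non-isolated vertex $v$: drop $v$, or take one of the edges at $v$.
\item[Rule B,] at a vertex $v$ whose only neighbour is $u$: take $uv$, or drop both $u$ and $v$. The second branch is omitted if $\deg u=1$.
\end{description}

A deleted vertex is \emph{lost} if $M$ does not cover it. Taking $xy$, with $x\in X$ and $y\in Y$, loses $\deg y-1$ vertices of $X$ and $\deg x-1$ vertices of $Y$. Fix $p,q\in(0,1)$, and give weight $p^iq^j$ to a branch that loses $i$ vertices of $X$ and $j$ vertices of $Y$.

\begin{lemma}\label{lem:large}
Suppose that the branches leaving each node have total weight at most $1$. Then for $0<\kappa<1$ all nodes with $|M|\ge\kappa n$ can be visited in $O^*((pq)^{-(1-\kappa)n})$ time and polynomial space.
\end{lemma}

\begin{proof}
On the way to such a node each side loses at most $(1-\kappa)n$ vertices, so the node has weight at least $(pq)^{(1-\kappa)n}$. Every branch deletes a vertex, so the depth is at most $2n$. Apply Lemma~\ref{lem:tree}.
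\end{proof}

\subsection{Branching analysis}

At each non-leaf node, perform the first applicable step.
\begin{enumerate}
\item If some vertex $v$ has degree $1$, apply Rule B at $v$.
\item If two adjacent vertices $u,v$ have degree $2$, take one of the three edges meeting $\{u,v\}$.
\item Apply Rule A at a vertex $v$ of smallest positive degree.
\end{enumerate}

\begin{lemma}\label{lem:max}
Some leaf has $|M|=IR(G)$.
\end{lemma}

\begin{proof}
It suffices to show that at each step some maximum induced matching $M^*$ of $F$ agrees with some branch, meaning that it contains the edge taken or avoids the vertices dropped. The rest of $M^*$ then survives in the child, and we continue by induction.

For step 3 this is clear. For the other two, note that if an uncovered vertex $z$ has exactly one covered neighbour $w$, then replacing the edge of $M^*$ at $w$ by $wz$ keeps $M^*$ induced.

In step 1, let $u$ be the neighbour of $v$. If $u$ is covered, we may assume $uv\in M^*$ by this exchange. Otherwise $v$ is uncovered too, and $\deg u\ge2$, since else $uv$ could be added to $M^*$.

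In step 2, we are done if $u$ or $v$ is covered. Otherwise, as $uv$ cannot be added, one of them has a covered neighbour, and exactly one. The exchange puts one of the three edges into $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $p=q=1/\sqrt3$. We check the total weight of each step.
\begin{enumerate}
\item There is a single branch of weight $1$, or the total is at most $p+p^2<1$.
\item No vertex has degree $1$, so each branch loses at least two vertices. The total is at most $3p^2=1$.
\item Let $d=\deg v\ge2$. Every neighbour of $v$ has degree at least $3$, by minimality if $d\ge3$ and because step 2 does not apply if $d=2$. Since $dp^d$ decreases for $d\ge2$, the total is at most $p+dp^{d+1}\le p+2p^3=5/\sqrt{27}<1$.
\end{enumerate}
Test all sets of size at most $0.391n$, visit all nodes with $|M|\ge0.391n$ by Lemma~\ref{lem:large}, and return the largest irredundant set seen. This is correct by Lemma~\ref{lem:max}. The time bound holds because $h(0.391)$ and $3^{0.609}$ are both less than $1.953$.
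\end{proof}

\section{\SIS}\label{sec:small}

We keep $H$ and Rules A and B, but now branch as follows.
\begin{enumerate}
\item If some $y\in Y$ has degree $1$, apply Rule B at $y$.
\item Otherwise apply Rule A at any non-isolated $x\in X$.
\end{enumerate}
Call a set $S\subseteq X\cap V(F)$ \emph{irredundant in $F$} if each $x\in S$ has a private neighbour in $F$, that is, a vertex whose only neighbour in $S$ is $x$. For $F=H$ this is irredundance in $G$.

\begin{lemma}\label{lem:all}
Let $S$ be a maximal irredundant set in $F$. Then on some path from $(F,M)$ to a leaf, the $X$-ends of the edges taken are exactly the elements of $S$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. If $F$ has no edges, then $S=\emptyset$. Otherwise let $x$ be the neighbour of $y$ in step 1, or the chosen vertex in step 2.

Suppose $x\notin S$. Some branch drops $x$. In step 1 this is because otherwise $xy$ would be a component of $F$ and $S\cup\{x\}$ would be irredundant. Deleting $x$, and in step 1 the now isolated $y$, does not change which sets avoiding $x$ are irredundant. So $S$ is a maximal irredundant set in the child.

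Suppose $x\in S$. Some branch takes an edge $xy$ with $y$ a private neighbour of $x$; in step 1 the given $y$ is private, as it has no other neighbour. Let $F'$ be the resulting graph. The other elements of $S$ are not adjacent to $y$, and their private neighbours are not adjacent to $x$. Hence $S\setminus\{x\}$ is irredundant in $F'$. It is maximal there: if $R$ is irredundant in $F'$, then $R\cup\{x\}$ is irredundant in $F$, since neither $x$ nor $y$ has a neighbour in $F'$.

In both cases the induction hypothesis applies to the child.
\end{proof}

The following theorem implies Theorem~\ref{thm:main}(d) and completes the proof.

\begin{theorem}
The maximal irredundant sets of $G$ can be listed, possibly with repetitions, in $O(1.991^n)$ time and polynomial space. In particular, there are $O(1.991^n)$ of them.
\end{theorem}

\begin{proof}
Let $p=3/7$ and $q=2/3$. We check the total weight of each step.
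\begin{enumerate}
\item There is a single branch of weight $1$, or the total is at most $q+pq=20/21$.
\item Let $d=\deg x$. Every neighbour of $x$ has degree at least $2$, so taking an edge at $x$ has weight at most $pq^{d-1}$. The numbers $dq^{d-1}$ begin $1,\frac43,\frac43$ and then decrease. So the total is at most $p+dpq^{d-1}\le\frac37\left(1+\frac43\right)=1$.
\end{enumerate}
Generate all sets of size at most $0.451n$ and, by Lemma~\ref{lem:large}, the sets of $X$-ends of $M$ at all leaves with $|M|\ge0.451n$. Output those that are maximal irredundant in $G$. By Lemma~\ref{lem:all}, applied at the root, none is missed. The time bound holds because $h(0.451)$ and $(7/2)^{0.549}$ are both less than $1.991$.
\end{proof}

\end{document}
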